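\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\DA}{\mathcal{D}(\rA)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\teta}{\widetilde{\eta}^{\,\eps}}
\newcommand{\nm}[2]{\|#1\|_{\Upsilon_{#2}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{\Large\bf A direct proof of large deviations for\\
2D stochastic Navier--Stokes equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

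\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the large deviation principle of Brze\'zniak, Peng
and Zhai for strong, $H^1$-valued solutions of the 2D stochastic
Navier--Stokes equations with multiplicative jump noise of size $\eps$,
together with the well-posedness on which it depends. Both rest on one
supermartingale inequality for the $p$-th power of the energy norm. With
$p=2$ it gives uniqueness and rules out explosion. With $p=1/\eps$ it shows
that the solution follows the skeleton equation as soon as finitely many
Poisson counts are near prescribed values. This reduces the large deviation
principle to Cram\'er's theorem for Poisson variables. No variational
representation, change of measure or tightness argument for the solutions is
used.

\medskip
\noindent\textbf{Keywords:} stochastic Navier--Stokes equations, Poisson
random measures, strong solutions, large deviations, Freidlin--Wentzell
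inequality.

\section{Introduction}

The study of stochastic Navier--Stokes equations (SNSEs) goes back to
Bensoussan and Temam \cite{BT}. In dimension two, small Gaussian noise leads
to a large deviation principle (LDP) of Freidlin--Wentzell type; see
\cite{CM,SS}. For jump noise, the LDP was obtained by Xu and Zhang \cite{XZ}
in the additive case and by Zhai and Zhang \cite{ZZ} in the multiplicative
case, for solutions with values in the space $\rH$ of square integrable
fields.

Brze\'zniak, Peng and Zhai \cite{BPZ} treated solutions that are strong in the
PDE sense, with values in the Sobolev space $\rV$. Their jump coefficient has
linear growth and is Lipschitz only on balls. They proved global
well-posedness and, as their main theorem, the LDP in
$D([0,T],\rV)\cap L^2(0,T;\DA)$. Their proof of the LDP follows the weak
convergence method of \cite{BCD,BDM}. It uses the variational representation
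for Poisson functionals, a Yamada--Watanabe theorem, a Girsanov theorem to
identify the controlled equations, tightness of the controlled solutions, and
Skorokhod's representation. Continuity of the skeleton map needs a further
compactness argument.

Liu, Song, Zhai and Zhang \cite{LSZZ} later gave a criterion in which
tightness is replaced by a comparison of the controlled solution with the
skeleton. It still relies on the variational representation, on the
identification of the controlled equation, and on a separate proof of
continuity of the skeleton map. The recent papers \cite{GS,SLS} on fluid
models with jumps also use the weak convergence method. More general
well-posedness results can be found in \cite{BGV,PYZ}.

Our purpose is to prove the main theorem of \cite{BPZ} without these tools. We
first prove well-posedness in $\rV$, for the stochastic equation and the
skeleton equation at once (Theorem \ref{thm-wp}). A single contraction solves
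the truncated equation on all of $[0,T]$, and an energy inequality
(Lemma \ref{lem-energy}) removes the truncation.

We then prove the LDP (Theorem \ref{thm-ldp}), as follows. Fix a control $g$
with skeleton $u^g$, and approximate the deterministic function $G(u^g(t),z)$
by a simple function. The integral $Y$ of this simple function against the
difference of the noise and the control is a finite combination of Poisson
counts. We can keep it small by conditions on those counts. In the equation
for $u^\eps-u^g-Y$, every term is bounded by the unknown or by a small error.
The same energy inequality, with exponent $1/\eps$, therefore keeps $u^\eps$
close to $u^g$ outside an event of probability $e^{-K/\eps}$, with $K$ as
large as we like. This one estimate gives the lower bound, the upper bound and
the compactness of level sets. It is local around $u^g$, so no exponential a
priori bound on $u^\eps$ is needed.

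Several of the ideas are classical. Deducing an LDP from such an estimate is
the method of Azencott \cite{Az} and Priouret \cite{Pr}; it is applied to 2D
SNSEs with Gaussian noise in \cite{Fa}. The test function
$(\rho^2+|x|^2)^{1/\eps}$ is used for diffusions in
\cite[Lemma 5.6.18]{DZ}. Large deviations for stochastic integrals are
obtained by approximating the integrand in \cite{Gan,Gar}. The cut-off by a
norm of the past trajectory comes from \cite{dBD,BM} and is used for jump
noise in \cite{BHR,BPZ}. What we add is the comparison estimate of Section
\ref{sec-fw}, and the use of one inequality for the whole argument. We do not
revisit the $\rH$-valued results or the Girsanov theorem of \cite{BPZ}, since
the proof does not need them.

Section \ref{sec-snse} fixes the setting, and Section \ref{sec-wp} proves
well-posedness. Section \ref{sec-ldp} states the LDP and derives it from two
claims. The comparison estimate is verified in Section \ref{sec-fw}. The other
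claim concerns the noise alone and is verified in the appendix.

\section{The stochastic Navier--Stokes equations}\label{sec-snse}

Let $D\subset\mathbb{R}^2$ be a bounded domain with smooth boundary. Let $\rV$
be the space of divergence free fields in $H^1_0(D,\mathbb{R}^2)$, with norm
$\|v\|=\|\nabla v\|_{L^2}$. Let $\rH$ be its closure in $L^2(D,\mathbb{R}^2)$,
with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. With $\Pi$ the
orthogonal projection onto $\rH$, put
\[
\rA=-\Pi\Delta\ \text{ on }\ \DA=H^2\cap\rV,\qquad
\rB(u,v)=\Pi[(u\cdot\nabla)v],\qquad \rB(u)=\rB(u,u).
\]
We recall the following facts \cite{Te}. The operator $\rA$ is positive and
self-adjoint with compact inverse, and $\|v\|=|\rA^{1/2}v|$. In particular
$|v|\le C\|v\|$ and $\|v\|\le C|\rA v|$. For $u\in\rV$ and $v\in\DA$,
\begin{equation}\label{eq-B}
(\rB(u,v),v)=0,\qquad |\rB(u,v)|^2\le C\,|u|\,\|u\|\,\|v\|\,|\rA v| .
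\end{equation}
If $u,v\in\DA$ and $w=u-v$, then $\rB(u)-\rB(v)=\rB(w,v)+\rB(u,w)$, so
\begin{equation}\label{eq-Bdiff}
|\rB(u)-\rB(v)|^2\le C\big(\|v\|\,|\rA v|\,\|w\|^2+\|u\|^2\,\|w\|\,|\rA w|\big).
\end{equation}
We also write $|v|_\alpha=|\rA^{\alpha/2}v|$, with scalar product
$(\cdot,\cdot)_\alpha$.

Fix $T>0$, $u_0\in\rV$ and $f\in L^2(0,T;\rH)$. The path space and its
seminorms are
\[
\Upsilon=D([0,T],\rV)\cap L^2(0,T;\DA),\qquad
\nm{u}{t}^2=\sup_{s\le t}\|u(s)\|^2+\int_0^t|\rA u|^2\,ds,
\]
where $D([0,T],\rV)$ is the space of c\`adl\`ag paths.

Let $\rZ$ be a Polish space with a $\sigma$-finite Borel measure $\nu$. Put
$\rZ_T=(0,T]\times\rZ$ and $m=\mathrm{Leb}\otimes\nu$. For $\eps>0$, let
$\eta^\eps$ be a Poisson random measure on $\rZ_T$ with intensity
$\eps^{-1}m$, relative to a filtration satisfying the usual conditions. Put
$\teta=\eta^\eps-\eps^{-1}m$. The SNSE is
\begin{equation}\label{eq-snse}
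du+(\rA u+\rB(u))\,dt=f\,dt+\eps\int_\rZ G(u(t-),z)\,\teta(dt,dz),
\qquad u(0)=u_0 .
\end{equation}
A \emph{solution} of this equation, or of the similar ones below, is an
adapted process with paths in $\Upsilon$ that almost surely satisfies the
integrated equation in $\rH$ for all $t\in[0,T]$.

We shall use the standard theory of the linear equation
\begin{equation}\label{eq-lin}
dx+\rA x\,dt=(b+c)\,dt+\eps\int_\rZ h(t,z)\,\teta(dt,dz),\qquad x(0)=x_0\in\rV .
\end{equation}
Here $x_0$ is deterministic, $b$ and $c$ are progressively measurable, $h$ is
predictable, and almost surely $b\in L^2(0,T;\rH)$, $c\in L^1(0,T;\rV)$ and
$h\in L^2(m;\rV)$.

\begin{lemma}\label{lem-lin}
Equation \eqref{eq-lin} has a unique solution. For $\alpha=0,1$,
\begin{equation}\label{eq-ito}
\begin{split}
|x(t)|_\alpha^2+2\int_0^t|x|_{\alpha+1}^2\,ds
={}&|x_0|_\alpha^2+2\int_0^t(b+c,\rA^\alpha x)\,ds\\
&+2\eps\int_0^t\!\!\int_\rZ(h,x(s-))_\alpha\,d\teta
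+\eps^2\int_0^t\!\!\int_\rZ|h|_\alpha^2\,d\eta^\eps ,
\end{split}
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{eq-linest}
\EE\nm{x}{t}^2\le C\,\EE\Big[\|x_0\|^2+\int_0^t|b|^2ds
+\Big(\int_0^t\|c\|\,ds\Big)^2+\eps\int_0^t\!\!\int_\rZ\|h\|^2dm\Big].
\end{equation}
\end{lemma}

\begin{proof}
This is well known; compare \cite{GK}. Projected onto finitely many
eigenvectors of $\rA$, equation \eqref{eq-lin} is a linear equation in finite
dimension. There \eqref{eq-ito} is It\^o's formula, and \eqref{eq-linest}
follows from it by the inequalities of Young and Davis. If the right side of
\eqref{eq-linest} is finite for $t=T$, the same estimate for differences shows
that the projected solutions are Cauchy for the norm
$(\EE\nm{\cdot}{T}^2)^{1/2}$, and we pass to the limit. The general case
follows by stopping.
\end{proof}

\section{Solutions with initial data in $\rV$}\label{sec-wp}

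To cover the skeleton equation as well, we add a drift to \eqref{eq-snse}:
\begin{equation}\label{eq-gen}
du+(\rA u+\rB(u))\,dt=(f+F(t,u))\,dt+\eps\int_\rZ G(u(t-),z)\,\teta(dt,dz),
\qquad u(0)=u_0 .
\end{equation}

\begin{assumption}\label{ass-wp}
The maps $G:\rV\times\rZ\to\rV$ and $F:[0,T]\times\rV\to\rV$ are measurable.
There are constants $C_r$ and functions $k_r\in L^1(0,T)$, $r=0,1,2,\dots$,
such that
\[
\int_\rZ|G(v,z)|_\alpha^2\,\nu(dz)\le C_0(1+|v|_\alpha^2),\qquad
|F(t,v)|_\alpha\le k_0(t)(1+|v|_\alpha)
\]
for $v\in\rV$ and $\alpha=0,1$, and such that, whenever $\|u\|,\|v\|\le r$,
\[
\int_\rZ\|G(u,z)-G(v,z)\|^2\,\nu(dz)\le C_r\|u-v\|^2,\qquad
\|F(t,u)-F(t,v)\|\le k_r(t)\|u-v\| .
\]
\end{assumption}

\begin{theorem}\label{thm-wp}
Under Assumption \ref{ass-wp}, equation \eqref{eq-gen} has a unique solution.
If $G=0$, the solution is deterministic and belongs to $C([0,T],\rV)$.
\end{theorem}

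\begin{remark}
Since $T$ is arbitrary, the case $F=0$, $\eps=1$ contains the global
well-posedness results \cite[Theorems 4.1 and 4.2]{BPZ}.
\end{remark}

The next lemma is the main tool of the paper. Put
$\Theta_p(s)=(1+s)^p-1-ps$, so that $\Theta_2(s)=s^2$.

\begin{lemma}[Energy inequality]\label{lem-energy}
Let $x$ solve \eqref{eq-lin}, and let $\alpha\in\{0,1\}$, $\rho>0$ and
$p\ge2$. Define
\begin{gather*}
X(t)=\Big(\rho^2+|x(t)|_\alpha^2+\int_0^t|x|_{\alpha+1}^2\,ds\Big)^{1/2},
\qquad \beta=2(b+c,\rA^\alpha x)-|x|_{\alpha+1}^2,\\
\Lambda(t)=\frac p2\int_0^t\frac{\beta^+}{X^2}\,ds
+\frac1\eps\int_0^t\!\!\int_\rZ\Theta_p\Big(\frac{\eps|h|_\alpha}{X}\Big)\,dm .
\end{gather*}
Suppose that $\Lambda(T)<\infty$ almost surely, which is automatic for $p=2$.
Then for every $\lambda>0$, outside an event of probability at most
$1/\lambda$,
\[
X(t)^p\le\lambda\,X(0)^p\,e^{\Lambda(t)}\qquad\text{for all }t\in[0,T].
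\]
\end{lemma}

\begin{proof}
By \eqref{eq-ito}, $X^2$ is a real semimartingale bounded below by $\rho^2$.
It\^o's formula for its power $p/2$ gives
\[
dX^p=\tfrac p2X^{p-2}\beta\,dt
+p\eps X_-^{p-2}\int_\rZ(h,x_-)_\alpha\,d\teta+\int_\rZ R\,d\eta^\eps ,
\]
where the subscript $-$ denotes left limits and
\[
R=\big(X_-^2+2\eps(h,x_-)_\alpha+\eps^2|h|_\alpha^2\big)^{p/2}
-X_-^p-p\eps X_-^{p-2}(h,x_-)_\alpha .
\]
In the Hilbert space $\mathbb{R}\times\mathcal{D}(\rA^{\alpha/2})$, take
$y=((X_-^2-|x_-|_\alpha^2)^{1/2},x_-)$ and $\xi=(0,\eps h)$. Then $|y|=X_-$
and $R=|y+\xi|^p-|y|^p-p|y|^{p-2}(y,\xi)$. The Hessian of $|y|^p$ lies between
$0$ and $p(p-1)|y|^{p-2}$, so Taylor's formula gives
\[
0\le R\le\int_0^1(1-s)\,p(p-1)(|y|+s|\xi|)^{p-2}|\xi|^2\,ds
=X_-^p\,\Theta_p\big(\eps|h|_\alpha/X_-\big).
\]
Hence $\int_\rZ R\,d\eta^\eps$ can be compensated, and $X^p$ is the sum of a
local martingale and a drift that is at most $X^p\,d\Lambda$. Therefore
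$e^{-\Lambda}X^p$ is a nonnegative local supermartingale, and so a
supermartingale. Its maximal inequality is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
For $n\in\mathbb{N}\cup\{\infty\}$ and a path $u\in\Upsilon$, put
$\theta_u(t)=\min\{1,(n+1-\nm{u}{t})^+\}$ and
\[
b_u=f-\theta_u\rB(u),\qquad c_u=\theta_uF(\cdot,u),\qquad
h_u(t,z)=\theta_u(t-)\,G(u(t-),z).
\]
For an adapted $u$, let $\Phi u$ be the solution of \eqref{eq-lin} with the
data $u_0,b_u,c_u,h_u$. We call the equation $u=\Phi u$ problem $(P_n)$. Thus
$(P_\infty)$ is \eqref{eq-gen}.

\step{Step 1. Problem $(P_n)$ has a solution $u_n$ for finite $n$.}
In this step the constants may depend on $n$. By \eqref{eq-B} and
\eqref{eq-linest}, $\Phi$ maps the Banach space of adapted processes with
$\EE\nm{u}{T}^2<\infty$ into itself.

Take $u,v$ in this space, and put $w=u-v$. Fix $s$ and suppose, by symmetry,
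that $\nm{u}{s}\le\nm{v}{s}$. For $\Psi=\rB$, $F$ or $G$ we have at time $s$
\[
\theta_u\Psi(u)-\theta_v\Psi(v)
=(\theta_u-\theta_v)\Psi(u)+\theta_v\big(\Psi(u)-\Psi(v)\big).
\]
Here $|\theta_u-\theta_v|\le\nm{w}{s}$. The first term vanishes unless
$\nm{u}{s}\le n+1$, and the second vanishes unless both seminorms are at most
$n+1$. Put
\[
\chi(s)=|\rA u(s)|\,\mathbf{1}_{\{\nm{u}{s}\le n+1\}}
+|\rA v(s)|\,\mathbf{1}_{\{\nm{v}{s}\le n+1\}},\qquad
\kappa(t)=\int_0^t(1+k_0+k_{n+1})\,ds ,
\]
and note that $\int_0^T\chi^2ds\le4(n+1)^2$. By \eqref{eq-B},
\eqref{eq-Bdiff} and Assumption \ref{ass-wp}, for almost every $s$,
\begin{gather*}
|b_u-b_v|^2\le C\nm{w}{s}\big(\nm{w}{s}\,\chi+|\rA w|\big),\\
\|c_u-c_v\|\le C\kappa'\,\nm{w}{s},\qquad
\int_\rZ\|h_u-h_v\|^2d\nu\le C\nm{w}{s}^2 .
\end{gather*}
By the Cauchy--Schwarz inequality, the first bound gives
$\int_0^t|b_u-b_v|^2ds\le C\nm{w}{t}(\int_0^t\nm{w}{s}^2ds)^{1/2}$. With
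$W(t)=\EE\nm{w}{t}^2$, estimate \eqref{eq-linest} now yields
\[
\EE\nm{\Phi u-\Phi v}{t}^2
\le C\Big(W(t)\int_0^tW\,d\kappa\Big)^{1/2}+C\int_0^tW\,d\kappa .
\]
Use the equivalent norm whose square is
$\sup_te^{-\gamma\kappa(t)}\EE\nm{u}{t}^2$. In this norm the square of the
Lipschitz constant of $\Phi$ is at most $C(\gamma^{-1/2}+\gamma^{-1})$. So
$\Phi$ is a contraction for large $\gamma$.

\step{Step 2. Local uniqueness.}
Let $u$ solve $(P_n)$ and $v$ solve $(P_j)$, where $n,j\le\infty$. We show
that $u=v$ on $[0,\sigma]$, where
\[
\sigma=T\wedge\inf\{t:\ \nm{u}{t}>n\ \text{ or }\ \nm{v}{t}>j\}.
\]
Apply Lemma \ref{lem-energy} to $w=u-v$ with $\alpha=1$ and $p=2$. Let $r$ be
a random integer that bounds $\|u\|$ and $\|v\|$ on $[0,T]$. On $[0,\sigma)$
both cut-offs equal $1$, so \eqref{eq-Bdiff} and Young's inequality give
\[
\beta\le2|b|^2-\tfrac12|\rA w|^2+2\|c\|\,\|w\|
\le C\big(r|\rA v|+r^4+k_r\big)X^2,\qquad
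\int_\rZ\|h\|^2d\nu\le C_rX^2 .
\]
Thus $\Lambda(\sigma)\le\Xi$ for a finite random variable $\Xi$ that does not
depend on $\rho$. The choice $\lambda=1/\rho$ gives
$\PP(\sup_{t\le\sigma}\|w(t)\|^2>\rho e^{\Xi})\le\rho$, and we let
$\rho\to0$. The case $n=j=\infty$ is the uniqueness asserted in the theorem.

\step{Step 3. A bound independent of $n$.}
Let $\lambda\ge1$. Apply Lemma \ref{lem-energy} twice to $u=u_n$, with $p=2$
and $\rho=1$. Both times $\int_\rZ|h|_\alpha^2\,d\nu\le C_0X^2$.

For $\alpha=0$, the cancellation in \eqref{eq-B} gives
$\beta\le(2|f|+4k_0)X^2$, so $\Lambda(T)\le C$. Outside an event of
probability at most $1/\lambda$, therefore,
\begin{equation}\label{eq-H}
\sup_{t\le T}|u(t)|^2+\int_0^T\|u\|^2ds\le C\lambda .
\end{equation}
For $\alpha=1$, \eqref{eq-B} gives
$2|\rB(u)|\,|\rA u|\le\frac12|\rA u|^2+C|u|^2\|u\|^4$. Hence
\[
\beta\le C\big(|f|^2+k_0+|u|^2\|u\|^2\big)X^2 ,
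\]
and $\Lambda(T)\le C\lambda^2$ whenever \eqref{eq-H} holds. We conclude that
$\PP(\nm{u_n}{T}^2>C\lambda e^{C\lambda^2})\le2/\lambda$, with $C$ independent
of $n$ and $\lambda$.

\step{Step 4. Global existence.}
By Step 3, the events $\Omega_n=\{\nm{u_n}{T}\le n\}$ satisfy
$\PP(\Omega_n)\to1$. Let $j>n$. On $\Omega_n$, Step 2 gives
$\nm{u_j}{\sigma}=\nm{u_n}{\sigma}<j$. By right continuity this forces
$\sigma=T$, so $u_j=u_n$ on $\Omega_n$. The sequence $(u_n)$ is therefore
almost surely eventually constant. Its limit $u$ is adapted and has paths in
$\Upsilon$. On $\Omega_n$ the integrands of $(P_n)$ coincide with those of
\eqref{eq-gen} evaluated at $u$. So the integrals converge in probability, and
$u$ solves \eqref{eq-gen}.

If $G=0$, the Picard iterates started at $0$ are deterministic, and hence so
is $u$. It is continuous in $\rH$ and c\`adl\`ag in $\rV$, so it is continuous
in $\rV$.
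\end{proof}

\section{The large deviation principle}\label{sec-ldp}

\subsection{Setting and statement of the main result}

Put $\psi(s)=e^s-1-s$ and $\ell(a)=a\log a-a+1$, with $\ell(0)=1$. We have
$sa\le e^s-1+\ell(a)$ for all real $s$ and $a\ge0$. Apply this to $\pm s$ and
use $\psi(-s)\le\psi(s)$ for $s\ge0$. This gives
\begin{equation}\label{eq-young}
s\,|a-1|\le\psi(s)+\ell(a),\qquad s,a\ge0 .
\end{equation}

\begin{assumption}\label{ass-ldp}
The map $G:\rV\times\rZ\to\rV$ is measurable. There are measurable functions
$L_r:\rZ\to[0,\infty)$, $r=0,1,2,\dots$, with
\begin{equation}\label{eq-exp}
\int_\rZ\psi(\lambda L_r)\,d\nu<\infty\qquad\text{for all }\lambda>0,
\end{equation}
such that, for all $z\in\rZ$,
\begin{align*}
|G(v,z)|_\alpha&\le L_0(z)(1+|v|_\alpha)&&\text{for }v\in\rV,\ \alpha=0,1,\\
\|G(u,z)-G(v,z)\|&\le L_r(z)\|u-v\|&&\text{for }\|u\|,\|v\|\le r .
\end{align*}
\end{assumption}

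\begin{remark}\label{rem-ass}
In \cite[Assumption 5.1]{BPZ}, each bounding function $L$ lies in $L^2(\nu)$,
and for some $\delta>0$ the function $e^{\delta L^2}$ is integrable on sets of
finite measure. This implies \eqref{eq-exp}. Indeed,
$\psi(\lambda L)\le C_\lambda L^2$ on $\{L\le1\}$, while $\{L>1\}$ has finite
measure and $\psi(\lambda L)\le e^{\lambda^2/(4\delta)}e^{\delta L^2}$. For
$L_0$ we take the maximum of the two growth bounds of \cite{BPZ}.
\end{remark}

Since $s^2\le2\psi(s)$ for $s\ge0$, Theorem \ref{thm-wp} gives a unique
solution $u^\eps$ of \eqref{eq-snse}. For measurable $g:\rZ_T\to[0,\infty)$
and $N>0$, put
\[
Q(g)=\int_{\rZ_T}\ell(g)\,dm,\qquad S^N=\{g:Q(g)\le N\},\qquad
\mathbb{S}=\bigcup_{N>0}S^N .
\]
The skeleton equation for $g\in\mathbb{S}$ is
\begin{equation}\label{eq-skel}
\frac{du}{dt}+\rA u+\rB(u)=f+\int_\rZ G(u(t),z)\,(g(t,z)-1)\,\nu(dz),
\qquad u(0)=u_0 .
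\end{equation}
By \eqref{eq-young}, the functions $k_r(t)=\int_\rZ L_r|g(t,\cdot)-1|\,d\nu$
are integrable. So the last term of \eqref{eq-skel}, set to zero on a null set
of times, is an admissible drift $F$. Theorem \ref{thm-wp}, without the noise
term, gives a unique solution $u^g\in C([0,T],\rV)\cap L^2(0,T;\DA)$.

We give $\Upsilon$ the sum of the Skorokhod metric of $D([0,T],\rV)$ and the
metric of $L^2(0,T;\DA)$. This distance between $u$ and $v$ is at most
$2\nm{u-v}{T}$.

\begin{theorem}\label{thm-ldp}
Under Assumption \ref{ass-ldp}, the family $\{u^\eps\}$ satisfies the LDP on
$\Upsilon$ with the good rate function
\[
I(v)=\inf\{Q(g):\ g\in\mathbb{S},\ u^g=v\},\qquad\inf\emptyset=\infty .
\]
That is, the sets $\{I\le a\}$ are compact, and for open $\mathcal{O}$ and
closed $\mathcal{C}$ in $\Upsilon$,
\[
\liminf_{\eps\to0}\eps\log\PP(u^\eps\in\mathcal{O})\ge-\inf_{\mathcal{O}}I,
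\qquad
\limsup_{\eps\to0}\eps\log\PP(u^\eps\in\mathcal{C})\le-\inf_{\mathcal{C}}I .
\]
\end{theorem}

By Remark \ref{rem-ass}, this contains \cite[Theorem 5.1]{BPZ}.

\subsection{Reduction to two claims}

Put $\mu^\eps=\eps\eta^\eps$, and let $\mathcal{A}$ be the class of Borel sets
$E\subset\rZ_T$ with $m(E)<\infty$. We identify $g\in\mathbb{S}$ with the
measure $gm$, which is finite on $\mathcal{A}$ by \eqref{eq-young}. A
\emph{cylinder} is a set of measures on $\rZ_T$ of the form
\[
U=\{\mu:\ (\mu(E_1),\dots,\mu(E_k))\in O\},\qquad
E_i\in\mathcal{A},\quad O\subset[0,\infty]^k\text{ open}.
\]
Finite unions and finite intersections of cylinders are cylinders. We give
$\mathbb{S}$ the topology that they generate.

\medskip
\noindent\textbf{Claim 1.} \emph{Each $S^N$ is compact. For every cylinder
$U$, with infima over $g\in\mathbb{S}$,}
\[
\liminf_{\eps\to0}\eps\log\PP(\mu^\eps\in U)\ge-\inf_{g\in U}Q(g),\qquad
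\limsup_{\eps\to0}\eps\log\PP(\mu^\eps\notin U)\le-\inf_{g\notin U}Q(g).
\]

\noindent\textbf{Claim 2.} \emph{For all $g\in\mathbb{S}$ and $\delta,K>0$
there is a cylinder $U=U(g,\delta,K)$ containing $g$ such that}
\[
\PP\big(\mu^\eps\in U,\ \nm{u^\eps-u^g}{T}>\delta\big)\le e^{-K/\eps}
\qquad\text{\emph{for all} }\eps\in(0,\tfrac12].
\]

Claim 1 is proved in Appendix \ref{app} and Claim 2 in Section \ref{sec-fw}.

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
\textbf{Step 1. The lower bound.}
Let $g\in\mathbb{S}$ with $u^g\in\mathcal{O}$. Choose $\delta>0$ such that
$\mathcal{O}$ contains all $v$ with $\nm{v-u^g}{T}\le\delta$. Take $K>Q(g)$
and $U=U(g,\delta,K)$. Then
\[
\PP(u^\eps\in\mathcal{O})\ge\PP(\mu^\eps\in U)-e^{-K/\eps},
\]
so Claim 1 gives $\liminf\eps\log\PP(u^\eps\in\mathcal{O})\ge-Q(g)$. Now
optimize over $g$.

\step{Step 2. The upper bound.}
We may assume that $\inf_{\mathcal{C}}I>0$. Let $0<N<\inf_{\mathcal{C}}I$. For
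$g\in S^N$ we have $u^g\notin\mathcal{C}$, so there is $\delta_g>0$ with
$\nm{v-u^g}{T}>\delta_g$ for all $v\in\mathcal{C}$. Finitely many of the
cylinders $U(g,\delta_g,N)$, say $k$ of them, cover $S^N$. Let $U$ be their
union. By Claim 2,
\[
\PP(u^\eps\in\mathcal{C})\le k\,e^{-N/\eps}+\PP(\mu^\eps\notin U).
\]
Since $Q>N$ outside $U$, Claim 1 gives
$\limsup\eps\log\PP(u^\eps\in\mathcal{C})\le-N$. Now let
$N\uparrow\inf_{\mathcal{C}}I$.

\step{Step 3. The level sets.}
The two claims already force $g\mapsto u^g$ to be continuous on $S^N$. Indeed,
let $g\in S^N$, $\delta>0$ and $U=U(g,\delta,N+1)$. Take any
$g'\in U\cap S^N$, and let $U'=U(g',\delta,N+1)$. The cylinder $U\cap U'$
contains $g'$, so by Claim 1
\[
\PP(\mu^\eps\in U\cap U')>2e^{-(N+1)/\eps}\qquad\text{for small }\eps .
\]
By Claim 2, with positive probability $u^\eps$ is then within $\delta$ of both
$u^g$ and $u^{g'}$. Hence $\nm{u^g-u^{g'}}{T}\le2\delta$, which proves
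continuity. It follows that
$\{I\le a\}=\bigcap_{N>a}\{u^g:g\in S^N\}$ is an intersection of compact sets.
\end{proof}

\section{Verification of Claim 2}\label{sec-fw}

Fix $g\in\mathbb{S}$ and $\delta,K>0$. Write $v=u^g$, $u=u^\eps$ and $w=u-v$.
We use a number $\rho\in(0,1)$ that is chosen at the end. The constants in
this section depend only on the data and on $g$. In particular they do not
depend on $\rho$ or $\eps$.

\step{Step 1. The cylinder.}
The function $\phi(t,z)=G(v(t),z)$ satisfies $\|\phi\|\le CL_0$. There is a
simple function $\phi_0=\sum_{j=1}^Ja_j\mathbf{1}_{E_j}$, with $a_j\in\DA$ and
$E_j\in\mathcal{A}$, such that
\begin{equation}\label{eq-q}
\int_{\rZ_T}\psi(2q)\,dm\le1,\qquad\text{where }q=\|\phi-\phi_0\|/\rho .
\end{equation}
To see this, take a sequence in $\DA$ that starts with $0$ and is dense in
$\rV$, and sets $A_n\in\mathcal{A}$ increasing to $\rZ_T$. On $A_n$ replace
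$\phi$ by the first nearest point among the first $n$ terms of the sequence,
and off $A_n$ replace it by $0$. The error is at most $\|\phi\|$ and tends to
$0$ pointwise. So \eqref{eq-q} holds for large $n$, by \eqref{eq-exp} and
dominated convergence. From \eqref{eq-young} we also get
\begin{equation}\label{eq-qg}
\int_{\rZ_T}q\,|g-1|\,dm\le1+Q(g).
\end{equation}

Put $E_j^t=E_j\cap((0,t]\times\rZ)$ and
\[
Y(t)=\sum_{j=1}^Ja_j\,(\mu^\eps-gm)(E_j^t)
=\eps\int_0^t\!\!\int_\rZ\phi_0\,d\teta-\int_0^t\!\!\int_\rZ\phi_0\,(g-1)\,dm .
\]
Choose $\gamma>0$ with $2\gamma\sum_j|\rA a_j|\le\rho$. Choose a partition
$0=t_0<\dots<t_k=T$ such that each of the continuous functions
$t\mapsto gm(E_j^t)$ increases by at most $\gamma$ on each of its intervals.
The set
\[
U=\big\{\mu:\ |\mu(E_j^{t_i})-gm(E_j^{t_i})|<\gamma\ \text{ for all }i,j\big\}
\]
is a cylinder containing $g$. If $\mu\in U$, monotonicity in $t$ gives
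$|\mu(E_j^t)-gm(E_j^t)|\le2\gamma$ for all $t$. Therefore
\begin{equation}\label{eq-Y}
\sup_{t\le T}|\rA Y(t)|\le\rho\qquad\text{on }\{\mu^\eps\in U\}.
\end{equation}

\step{Step 2. The equation for the difference.}
The process $x=w-Y$ solves \eqref{eq-lin} with $x_0=0$ and
\[
b=\rB(v)-\rB(u)-\rA Y,\qquad c=\int_\rZ(\phi_0-\phi)(g-1)\,d\nu,\qquad
h(t,z)=G(u(t-),z)-\phi_0(t,z).
\]
Let $X$, $\beta$ and $\Lambda$ be as in Lemma \ref{lem-energy}, with
$\alpha=1$ and $p=1/\eps\ge2$. For $s\ge0$ we have
$\Theta_p(\eps s)=(1+s/p)^p-1-s\le\psi(s)$. Thus
\begin{equation}\label{eq-Lam}
\eps\Lambda(t)\le\frac12\int_0^t\frac{\beta^+}{X^2}\,ds
+\int_0^t\!\!\int_\rZ\psi\Big(\frac{\|h\|}{X}\Big)\,dm .
\end{equation}
Since $X\ge\rho$ and the paths of $u$ are bounded in $\rV$, we have
$\|h\|/X\le\xi L_0+q$ for a finite random variable $\xi$. Also
$\psi(s+s')\le\psi(2s)+\psi(2s')$ for $s,s'\ge0$. So $\Lambda(T)<\infty$
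almost surely, by \eqref{eq-exp} and \eqref{eq-q}. The lemma, with
$\lambda=e^{K/\eps}$, shows that outside an event of probability at most
$e^{-K/\eps}$,
\begin{equation}\label{eq-X}
X(t)\le\rho\,e^{K+\eps\Lambda(t)}\qquad\text{for all }t\in[0,T].
\end{equation}

\step{Step 3. A pathwise estimate.}
Fix an outcome for which $\mu^\eps\in U$ and \eqref{eq-X} holds. It suffices
to show that $\nm{w}{T}\le\delta$. Let
$\tau=T\wedge\inf\{t:X(t)>1\}$. By \eqref{eq-Y} and $X\ge\rho$, almost
everywhere on $[0,\tau)$,
\[
|\rA Y|\le X,\qquad\|w\|\le CX\le C,\qquad|\rA w|\le|\rA x|+X .
\]
In particular $\|u\|,\|v\|\le r$ there, for an integer $r$ that depends only
on the data and on $g$. Now \eqref{eq-Bdiff} gives
$|b|^2\le C(1+|\rA v|)X^2+CX|\rA x|$. Moreover
$\|c\|\le X\int_\rZ q|g-1|\,d\nu$. By Young's inequality,
\[
\beta\le2|b|^2-\tfrac12|\rA x|^2+2\|c\|\,\|x\|
\le\Big(C(1+|\rA v|)+2\int_\rZ q\,|g-1|\,d\nu\Big)X^2 .
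\]
For the jumps, for almost every $t<\tau$,
\[
\|h\|\le\|G(u,z)-G(v,z)\|+\|\phi-\phi_0\|\le(CL_r+q)\,X .
\]
Insert these two bounds in \eqref{eq-Lam}, and use \eqref{eq-q} and
\eqref{eq-qg}. We obtain
\[
\eps\Lambda(\tau)\le C\int_0^T(1+|\rA v|)\,ds+Q(g)+2
+T\int_\rZ\psi(2CL_r)\,d\nu=:C_* .
\]
The constant $C_*$ is finite and does not depend on $\rho$ or $\eps$.

By \eqref{eq-X}, $X\le\rho e^{K+C_*}$ on $[0,\tau]$. If $\rho e^{K+C_*}<1$,
then $\tau=T$, because $\tau<T$ would give $X(\tau)\ge1$ by right continuity.
Together with \eqref{eq-Y} this yields
\[
\nm{w}{T}\le\nm{x}{T}+\nm{Y}{T}\le C\rho\,e^{K+C_*}.
\]
So it is enough to take $\rho$ so small that $\rho e^{K+C_*}<1$ and
$C\rho e^{K+C_*}\le\delta$. This choice does not depend on $\eps$, and Claim 2
is proved. \qed

\appendix
\section{Poisson random measures: verification of Claim 1}\label{app}

Claim 1 is a form of the known LDP for Poisson random measures; see
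\cite{Le} and the appendix of \cite{BCD}. We include a proof.

\step{Compactness.}
For $E\in\mathcal{A}$, let $S_E$ be the set of nonnegative $g\in L^1(E,m)$
with $\int_E\ell(g)\,dm\le N$. It is convex, closed by Fatou's lemma, and
uniformly integrable because $\ell(a)/a\to\infty$. By the Dunford--Pettis
theorem it is weakly compact. The families $(g_E)$ that are consistent under
restriction form a closed subset of $\prod_{E\in\mathcal{A}}S_E$, which is
compact by Tychonoff's theorem. By $\sigma$-finiteness and monotone
convergence, these families are exactly the restrictions of the functions
$g\in S^N$, up to null sets. The maps $g\mapsto gm(E)$ are continuous for the
product topology. Hence $S^N$ is compact.

\step{The two bounds.}
Passing to the atoms generated by $E_1,\dots,E_k$, we may assume that the sets
defining $U$ are disjoint. We may also assume that $m_i=m(E_i)>0$, since null
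sets carry no mass under $gm$ or, almost surely, under $\mu^\eps$. The
variables $\eta^\eps(E_i)$ are then independent and Poisson with means
$m_i/\eps$. By Cram\'er's theorem for such variables, the vector
$(\mu^\eps(E_i))_{i\le k}$ satisfies the LDP in $[0,\infty)^k$ with rate
function
\[
J(y)=\sum_{i=1}^km_i\,\ell(y_i/m_i).
\]
(For the continuous parameter $\eps$, apply \cite[Theorem 2.3.6]{DZ}: the
scaled logarithmic moment generating function is $\sum_im_i(e^{s_i}-1)$ for
every $\eps$.) Finally,
\[
J(y)=\min\{Q(g):\ g\in\mathbb{S},\ gm(E_i)=y_i\text{ for all }i\}.
\]
Indeed, Jensen's inequality gives $Q(g)\ge J(y)$ for each such $g$, with
equality when $g=y_i/m_i$ on $E_i$ and $g=1$ elsewhere. The lower bound for
the open set $O$ and the upper bound for its complement are now the two bounds
of Claim 1. \qed

\end{document}
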